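\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\Gm{\mathbf{G}_{\mathrm m}}
\def\Qbar{\overline{\Q}}
\def\rmh{\mathrm{h}}
\def\rmN{\mathrm{N}}
\def\bm{\mathbf{m}}
\def\rad{\operatorname{rad}}
\def\Tr{\operatorname{Tr}}
\def\Disc{\operatorname{Disc}}
\def\house#1{\overline{\left|#1\right|}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Families of cubic Thue equations:\\ sharp effective bounds in terms of the radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levesque and Waldschmidt twisted a cubic form of negative discriminant by units and bounded the unknowns by a power of the value of the twisted form. We replace this value by the product of its distinct prime factors, find the best exponents valid for all forms, and obtain a constant which is polynomial in the height of the form. Totally real fields are treated as well. The Diophantine input is the recent effective form of Vojta's inequality.
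\end{abstract}

\section{Statements}\label{S:1}

Let
$$
F(X,Y)=a_0X^3+a_1X^2Y+a_2XY^2+a_3Y^3\in\Z[X,Y]
$$
be irreducible over $\Q$. Put $H=\max|a_i|$, choose a real root $\alpha$ of $F(X,1)$ and set $K=\Q(\alpha)$. Each unit $\upsilon$ of $K$ gives a twisted form
$$
F^{\upsilon}(X,Y)=a_0\,\rmN_{K/\Q}(X-\upsilon\alpha Y)\in\Z[X,Y].
$$
The radical $\rad m$ of a nonzero integer $m$ is the product of the primes dividing $m$.

Suppose first that $K$ is not totally real. Take a unit $\epsilon>1$ of $K$ and write $F_n$ for the twist of $F$ by $\epsilon^n$. Theorem 1 of \cite{LW2} states that the conditions $\epsilon^n\alpha\notin\Q$, $xy\ne0$ and $|F_n(x,y)|\le k$ imply
$$
\max\{\epsilon^{|n|},|x|,|y|\}\le c_1k^{c_2},
$$
where $c_1$ and $c_2$ are effective and both depend on $F$. Our main result is the following.

\begin{theorem}\label{T:1}
For every $\eta>0$ there is an effectively computable constant $\kappa_1$, depending only on $\eta$, with the following property. If $K$ is not totally real, if $\epsilon^n\alpha\notin\Q$ and if $x,y$ are coprime nonzero integers, then
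$$
\max\left\{\epsilon^{3|n|/4},\ |x|,\ |y|,\ |F_n(x,y)|^{1/3}\right\}\le(2H)^{\kappa_1}\bigl(\rad F_n(x,y)\bigr)^{1+\eta}.
$$
\end{theorem}

None of the four exponents on the left can be increased, even if the constant is allowed to depend arbitrarily on $F$; see the examples below. Here are two consequences.

\begin{corollary}\label{C:1}
In Theorem 1 of \cite{LW2} one can take $c_2=1+\eta$ for any $\eta>0$, with $c_1$ effectively computable in terms of $F$ and $\eta$.
\end{corollary}

\begin{corollary}\label{C:2}
Under the hypotheses of Theorem \ref{T:1}, suppose that $p^4$ divides $F_n(x,y)$ for each prime $p$ dividing $F_n(x,y)$. Then $\max\{\epsilon^{|n|},|x|,|y|\}\le(2H)^{\kappa_2}$. If moreover $a_0=1$ and $\alpha=\epsilon$, then $|n|\le\kappa_3$. The constants $\kappa_2,\kappa_3$ are absolute and effectively computable.
\end{corollary}

For an arbitrary cubic field, the answer depends on the Galois group. Put $\theta=3/4$ if $K/\Q$ is cyclic and $\theta=1$ otherwise. Let $\house{\gamma}$ be the largest modulus of a conjugate of $\gamma$.

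\begin{theorem}\label{T:2}
For every $\eta>0$ there is an effectively computable constant $\kappa_4$, depending only on $\eta$, with the following property. If $\upsilon$ is a unit of $K$ with $\upsilon\alpha\notin\Q$ and if $x,y$ are coprime nonzero integers, then
$$
\max\left\{\Bigl(\house{\upsilon}\cdot\house{\upsilon^{-1}}\Bigr)^{1/2},\ |x|^\theta,\ |y|^\theta\right\}\le(2H)^{\kappa_4}\bigl(\rad F^\upsilon(x,y)\bigr)^{1+\eta}.
$$
\end{theorem}

Finiteness for twisted Thue--Mahler equations was proved, ineffectively, in \cite{LW1}. Linear forms in logarithms give effective bounds for fields with at most one real embedding \cite{LW4}, for a group of units of rank one \cite{LW5}, and for certain other sets of units \cite{LW3}. The simplest cubic fields are studied in \cite{HZ,Lu}. The bounds of \cite{LW2,LW3,LW4,LW5} involve the size of the value, with exponents depending on the field. Theorem \ref{T:2} contains the cubic case of Conjecture 1 of \cite{LW3}. For a single form, the bound for $|x|$ and $|y|$ by the radical to the power $1+\eta$ is a consequence of the $abc$ inequality, due to Elkies \cite{El} and Langevin \cite{La}. We find that it holds uniformly over the twists if and only if $K/\Q$ is not Galois.

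Both theorems rely on the effective Vojta inequality of \cite{OA}, quoted as Proposition \ref{P:V}. That source is a recent preprint accompanied by a Lean formalization, and we use its result as a black box. It allows exceptional surfaces, and the extremal solutions do lie on such surfaces. The main work is to control all of them, which is done by Proposition \ref{P:main}. That proposition and the following examples are independent of \cite{OA}.

\medskip\noindent
{\bf Examples.} The implied constants here depend on $F$.

\smallskip
1. The convergents $x/y$ of $\alpha$ satisfy $|F(x,y)|\ll|y|\asymp|x|$. So the exponents of $|x|$ and $|y|$ never exceed $1$.

\smallskip
2. Let $a_0=1$ and let $\alpha$ be a unit. If $\xi\in K$ has minimal polynomial $X^3-aX^2+bX-1$ and conjugates $\xi,\xi',\xi''$, then $1+a\xi^2=\xi(\xi+\xi')(\xi+\xi'')$. Hence
$$
\rmN_{K/\Q}(1+a\xi^2)=(ab-1)^2 .
$$
For $a\neq0$ and $\upsilon=\xi^2/\alpha$ we get $\rad F^\upsilon(1,-a)\ll\bigl(\house{\upsilon}\cdot\house{\upsilon^{-1}}\bigr)^{1/2}$. Thus the exponent $1/2$ in Theorem \ref{T:2} is attained in every cubic field. Taking $\alpha=\epsilon$ and $\xi=\epsilon^m$ shows the same for the exponent $3/4$ in Theorem \ref{T:1}. For instance, the units $\epsilon=(\sqrt[3]{D^3+1}-D)^{-1}$, $D\ge1$, considered in \cite{LW2} give $F_1(1,-3D^2)=(9D^3+1)^2$.

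\smallskip
3. In the setting of Theorem \ref{T:1}, put $u=\epsilon^n\alpha$ and $\gamma=3u-\Tr u$. Since $\Tr\gamma=0$, we have $\gamma^3=x_0-uy_0$ with $x_0,y_0\in\Q$. As $n\to+\infty$, one finds $x_0\sim-u^3$ and $y_0\sim-9u^2$. Write $(x_0,y_0)=g\,(x,y)$ with $g\in\Q$ and $x,y$ coprime integers. Then $F_n(x,y)=a_0(\rmN_{K/\Q}\gamma/g)^3$, so $\rad F_n(x,y)\ll|F_n(x,y)|^{1/3}$. These values tend to infinity in modulus by \cite{LW2}. So the exponent $1/3$ is best possible for every $F$, and $p^4$ cannot be replaced by $p^3$ in Corollary \ref{C:2}.

\smallskip
4. Let $K$ be cyclic. For large $w$, Dirichlet's unit theorem provides $\upsilon$ such that the conjugates of $u=\upsilon\alpha$ satisfy $|u_1|\asymp w^2$ and $|u_2|\asymp|u_3|\asymp w^{-1}$. With indices modulo $3$, put $d_j=u_{j+1}-u_{j+2}$ and $\beta_j=d_{j+1}^2d_{j+2}$. The $\beta_j$ are conjugate and $\sum d_j\beta_j=0$. Hence $\beta_j=x_0-u_jy_0$, where $x_0,y_0$ are rational and $y_0=d_1d_2-d_3^2$. Their denominators are bounded, $|y_0|\asymp w^4$ and $|x_0|=|\beta_3+u_3y_0|\asymp w^3$. Write $(x_0,y_0)=g\,(x,y)$ as before, with $g\gg1$. Then $F^\upsilon(x,y)=a_0(d_1d_2d_3/g)^3$, and
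$$
1\le\rad F^\upsilon(x,y)\ll w^3/g\ll|y|^{3/4}.
$$
In particular $|y|\gg w$. So $\theta=3/4$ is best possible for every $F$ whose field is cyclic.

\medskip
For an individual form not covered by Example 2, the best exponent of $\epsilon^{|n|}$ in Theorem \ref{T:1} lies between $3/4$ and $1$, since $|F_n(1,1)|\ll\epsilon^{|n|}$. We do not determine it, and we do not treat forms of higher degree.

\section{Elementary estimates}\label{S:2}

We first prove the analogue of our theorems for Laurent polynomials. As in the theorem of Mason and Stothers \cite{Ma,St}, the method is logarithmic differentiation.

Fix an integer $q\ge1$, a group $G$ equal to $\mathfrak A_3$ or $\mathfrak S_3$, and a vector $\lambda\in\R^3$ with $\lambda_1+\lambda_2+\lambda_3=0$. Put $\theta=3/4$ if $G=\mathfrak A_3$ and $\theta=1$ otherwise. Set
\begin{equation}\label{E:ell}
\lambda^+=\max_j\lambda_j,\qquad \ell=\max_j\lambda_j-\min_j\lambda_j,\qquad\text{so that}\quad \tfrac32\lambda^+\le\ell\le3\lambda^+ .
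\end{equation}
We work in the factorial ring $\Lambda=\Qbar[X_1^{\pm1},X_2^{\pm1},X_3^{\pm1}]$. With indices modulo $3$, put
$$
U_j=X_j^q,\qquad \delta_j=U_{j+1}-U_{j+2},\qquad \partial_j=\frac1q\,X_j\frac{\partial}{\partial X_j}\cdotp
$$
For a nonzero $f=\sum c_{\bm}X^{\bm}\in\Lambda$ and $g\in G$, define
$$
\nu_g(f)=\frac1q\max_{c_{\bm}\ne0}\ \sum_jm_j\lambda_{g(j)},\qquad s(f)=\frac1{|G|}\sum_{g\in G}\nu_g(f).
$$
Each $-\nu_g$ extends to a valuation on the field of fractions of $\Lambda$, and $\nu_g(\partial_jf)\le\nu_g(f)$ on this field. The function $s$ is additive on products and vanishes on monomials, so it is nonnegative on $\Lambda\setminus\{0\}$. Consequently $s(f)\le s(f')$ whenever $f$ divides $f'\ne0$ in $\Lambda$. For nonzero constants $\omega,c_1,c_2,c_3$ and $i\ne j$, we have
\begin{equation}\label{E:values}
s(X_i-\omega X_j)=\frac{\ell}{3q},\qquad s(\delta_j)=\frac\ell3,\qquad s(c_1U_1+c_2U_2+c_3U_3)=\lambda^+ .
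\end{equation}

\begin{lemma}\label{L:1}
If $\bm\in\Z^3$ has sum zero, then $s(1+X^{\bm})\ge|m_j|\,\ell/(4q)$ for each $j$.
\end{lemma}

\begin{proof}
When $g$ runs over a coset of $\mathfrak A_3$, the three vectors $(\lambda_{g(j)})_j$ differ by rotations of angle $2\pi/3$ in the plane of vectors of sum zero. Their scalar products with $\bm$ add up to $0$. So the sum of the positive ones is the largest of the three moduli, which is at least $\frac{\sqrt3}2\|\bm\|\,\|\lambda\|$ for the Euclidean norm. It remains to divide by $3q$ and to use $\|\bm\|\ge\sqrt{3/2}\,|m_j|$ and $\|\lambda\|\ge\ell/\sqrt2$.
\end{proof}

A \emph{lift} of $g\in G$ is a ring automorphism $\phi$ of $\Lambda$ which induces an automorphism of $\Qbar$ and sends $X_j$ to $\omega_jX_{g(j)}$, with $\omega_j^q=1$. It satisfies $\nu_{g'}(\phi f)=\nu_{g'g}(f)$, hence $s(\phi f)=s(f)$. A rational function is \emph{symmetric} if, for each $g\in G$, it is fixed by some lift of $g$.

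\begin{proposition}\label{P:main}
Let $A,B$ be nonzero coprime homogeneous elements of $\Lambda$. Suppose that $z=B/A$ is symmetric, of degree $q$, and distinct from $U_1,U_2,U_3$. Put $C_j=B-U_jA$ and $\Phi=C_1C_2C_3$. Let $R$ be the product of the distinct prime factors of $\Phi$. Then:

{\rm(a)} $\ell\le2s(R)$;

{\rm(b)} $\theta\max\{s(A),s(B)\}\le s(R)$;

{\rm(c)} $s(\Phi)\le3s(R)$, provided that $G=\mathfrak S_3$ and that two of the $\lambda_j$ are equal.
\end{proposition}

\begin{proof}
The $C_j$ are prime to $A$, and
\begin{equation}\label{E:rel}
C_{j+2}-C_{j+1}=\delta_jA,\qquad \delta_1C_1+\delta_2C_2+\delta_3C_3=0 .
\end{equation}
Hence $E_j=\gcd(C_{j+1},C_{j+2})$ divides $\delta_j$, which is the product of the $q$ primes $X_{j+1}-\omega X_{j+2}$, $\omega^q=1$. The $\delta_j$ are pairwise coprime, so no prime divides all three $C_j$. Let $R_j$ be the product of the primes which divide $C_j$ and neither of the other two. Then $R=E_1E_2E_3R_1R_2R_3$.

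A lift of $g$ fixing $z$ sends $C_j$ to a unit multiple of $C_{g(j)}$. Therefore the $E_j$ have the same number $e$ of prime factors, and for each $j$
\begin{equation}\label{E:sR}
s(R)=\frac eq\,\ell+3s(R_j).
\end{equation}
Put $p_j=\partial_jz$. Then $A^2p_j\in\Lambda$, and Euler's relation reads $p_1+p_2+p_3=z$.

Replacing $z(X)$ by $1/z(X^{-1})$ and $\lambda$ by $-\lambda$ preserves the hypotheses, as well as $\ell$, $s(R)$ and $s(\Phi)$. It exchanges $s(A)$ and $s(B)$. We call this operation \emph{inversion}.

\medskip\noindent
\emph{Proof of} (a). If $e\ge q/2$, the claim follows from (\ref{E:sR}). Two cases remain.

\smallskip
{\bf First case:} $e=0$. Since $z\ne0$, some $p_j$ is nonzero, say $p_1$. The element
$$
\Theta=R_2R_3\left(\frac{\partial_1C_2}{C_2}-\frac{\partial_1C_3}{C_3}\right)=\frac{R_2R_3\,\delta_1\,A^2p_1}{C_2C_3}
$$
is nonzero. The first expression shows that $\Theta\in\Lambda$ and $s(\Theta)\le s(R_2R_3)=\frac23s(R)$. By (\ref{E:rel}), a prime factor of $\delta_1$ dividing one of $C_2,C_3$ would divide both. So $\delta_1$ is prime to $C_2C_3$, and the second expression shows that $\delta_1$ divides $\Theta$. Hence $\ell/3\le\frac23s(R)$.

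\smallskip
{\bf Second case:} $0<e<q/2$. Let $X_1-\omega X_2$ be a factor of $E_3$. At the $q$ points $(\omega,1,w)$ with $w^q=1$, we have $U_1=U_2=U_3$, hence $C_3=C_1=0$. The prime factors of $C_3$ are those of $E_1E_2R_3$, and each of the $2e$ factors of $E_1E_2$ vanishes at just one of these points. So the Laurent polynomial $R_3(\omega,1,w)$ in $w$ has at least $q-2e$ nonzero roots. It is not identically zero, because $R_3$ is homogeneous and prime to $E_3$. Therefore $R_3$ contains two monomials $X^{\bm}$, $X^{\bm'}$ with $m_3-m'_3\ge q-2e$. Lemma \ref{L:1} gives
$$
s(R_3)\ge s(1+X^{\bm-\bm'})\ge\frac{q-2e}{4q}\,\ell ,
$$
and (\ref{E:sR}) yields $s(R)\ge\bigl(\frac34-\frac e{2q}\bigr)\ell\ge\ell/2$.

\medskip\noindent
\emph{Proof of} (b). By inversion it is enough to bound $s(A)$. Put
$$
W=A^2\left(\frac{p_1}{U_1}+\frac{p_2}{U_2}+\frac{p_3}{U_3}-1\right)\in\Lambda .
$$

{\bf First case:} $W\ne0$. Let $J$ be the determinant whose $j$-th row is $(1,\ \partial_1C_j/C_j,\ \partial_2C_j/C_j)$. Replacing $C_j$ by $C_j/A=z-U_j$ does not change $J$. Using Euler's relation we find
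$$
J=\frac{A^3}{\Phi}
\begin{vmatrix}
z-U_1&p_1-U_1&p_2\\
z-U_2&p_1&p_2-U_2\\
z-U_3&p_1&p_2
\end{vmatrix}
=U_1U_2U_3\,\frac{AW}{\Phi}\cdotp
$$
Let $\pi$ be a prime, with multiplicity $k_j$ in $C_j$. The column $(\partial_iC_j/C_j)_j$ is the sum of $(\partial_i\pi/\pi)(k_j)_j$ and of a column without pole at $\pi$. The two polar parts are proportional, so $J$ has at most a simple pole at $\pi$. Thus $RJ\in\Lambda$. Since $A$ is prime to $\Phi$, it follows that $\Phi$ divides $RW$ and that $A$ divides $RJ$. We also have $J\neq0$ and $\nu_g(J)\le0$ for all $g$. Hence
\begin{equation}\label{E:W}
s(A)\le s(R)\qquad\text{and}\qquad s(\Phi)\le s(R)+s(W).
\end{equation}

{\bf Second case:} $W=0$. The nonzero derivation $\sum U_j^{-1}\partial_j$ then kills $z-U_1$, $\delta_1$ and $\delta_2$. So $z-U_1$ is algebraic over $\Qbar(\delta_1,\delta_2)$. Let $\Omega$ be an algebraic closure of the latter field. In $\Omega[U_1]$, the $U_j$ are distinct monic linear polynomials. By Kummer theory their $q$-th roots generate an extension of degree $q^3$ of $\Omega(U_1)$. Hence $\Qbar(X_1,X_2,X_3)$ and $\Omega(U_1)$ are linearly disjoint over $\Qbar(\delta_1,\delta_2,U_1)$, and $z-U_1$ lies in $\Qbar(\delta_1,\delta_2)$.

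Nonzero linear forms in $\delta_1,\delta_2$ are squarefree in $\Lambda$, and two nonproportional ones are coprime. After multiplying $A$ and $B$ by a unit, we may therefore assume that $A$ and the $C_j$ are binary forms in $\delta_1,\delta_2$, of degrees $d$ and $d+1$ respectively. By (\ref{E:ell}) and (\ref{E:values}),
\begin{equation}\label{E:deg}
s(A)\le d\lambda^+,\qquad s(\Phi)\le3(d+1)\lambda^+ .
\end{equation}
Either all $E_j$ equal $1$, or $E_j=\delta_j$ for all $j$. The binary forms $\Psi_j=\delta_jC_j/(E_1E_2E_3)$ have sum zero and no common factor. If their degree $d'$ is positive, the Mason--Stothers theorem shows that $\Psi_1\Psi_2\Psi_3$ has at least $d'+2$ distinct linear factors. Let $N$ be the number of its distinct linear factors other than $\delta_1,\delta_2,\delta_3$. Each of these divides $R$ and contributes $\lambda^+$ to $s(R)$. There are four possibilities.

$\bullet$ If $E_j=1$, then $d'=d+2$, so $N\ge d+1$.

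$\bullet$ If $E_j=\delta_j$, then $d'=d-1\ge0$. When $d=1$, we have $R=\delta_1\delta_2\delta_3$, so $s(A)\le\lambda^+\le s(R)$ and $s(\Phi)=2s(R)$.

$\bullet$ Suppose $E_j=\delta_j$, $d\ge2$ and $G=\mathfrak S_3$. A lift of a transposition shows that $\delta_j$ has the same multiplicity in $C_{j+1}$ and in $C_{j+2}$. This multiplicity is $1$, since their gcd is $\delta_j$. So no $\delta_j$ divides $\Psi_1\Psi_2\Psi_3$, and again $N\ge d+1$.

$\bullet$ Suppose $E_j=\delta_j$, $d\ge2$ and $G=\mathfrak A_3$. Then $N\ge d-2$, and
$$
s(R)\ge(d-2)\lambda^++\ell\ge(d-\tfrac12)\lambda^+\ge\tfrac34d\lambda^+ .
$$
Together with (\ref{E:deg}), this proves (b). It also proves (c) when $W=0$.

\medskip\noindent
\emph{Proof of} (c). By inversion we may assume that $\lambda$ is a permutation of $(2\mu,-\mu,-\mu)$ with $\mu\ge0$. By the above we may also assume $W\ne0$. Since $z$ is symmetric, $\zeta=\nu_g(z)$ does not depend on $g$, so $\zeta=s(B)-s(A)$. From $\Phi=A^3\prod(z-U_j)$ we get
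\begin{equation}\label{E:Phi}
s(\Phi)\le3s(A)+\max\{\zeta,2\mu\}+2\max\{\zeta,-\mu\}.
\end{equation}
The right side is $3s(B)$ if $\zeta\ge2\mu$, and $3s(A)$ if $\zeta\le-\mu$. In these two cases (b) concludes. If $-\mu<\zeta<2\mu$, then $\nu_g(z)\neq\nu_g(U_j)$ for all $g$ and $j$, so (\ref{E:Phi}) is an equality:
$$
s(\Phi)=3s(A)+2(\zeta+\mu).
$$
The definition of $W$ gives $s(W)\le2s(A)+\zeta+\mu$. By (\ref{E:W}), $s(R)\ge s(A)+\zeta+\mu\ge s(\Phi)/3$.
\end{proof}

\section{Diophantine tools}\label{S:3}

Heights are absolute and logarithmic. Let $S$ be a smooth projective geometrically irreducible variety over a number field $E$, with canonical divisor $K_S$. Let $D$ be a reduced divisor with normal crossings on $S$, and $\mathcal A$ an ample divisor. Fix height functions and a projective integral model. For an algebraic point $P\notin D$, let $N(D,P)$ be the sum of $\log p$ over the primes $p$ such that $P$ meets $D$ at some place above $p$. Let $\mathrm d(P)$ be the logarithm of the root discriminant of $E(P)$.

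\begin{proposition}[{\cite[Theorem A]{OA}}]\label{P:V}
Given these data, an integer $d_0\ge1$ and a rational $\eta'>0$, one can compute a proper closed subset $Z$ of $S$ containing $D$, and a constant $c$, such that
$$
\rmh_{K_S+D}(P)\le N(D,P)+\mathrm d(P)+\eta'\,\rmh_{\mathcal A}(P)+c
$$
for all algebraic points $P\notin Z$ with $[E(P):E]\le d_0$.
\end{proposition}

This is the effective form of Conjecture 2.3 of \cite{Vo}, with the truncated counting function replaced by its upper bound $N(D,P)$. See \cite{Ba,Kr} for other applications, and \cite{Kr} for the effective handling of resolutions, heights and exceptional sets. We also need a structure theorem of Kawamata.

\begin{proposition}[{\cite[Theorems 26 and 27]{Ka}}]\label{P:K}
Let $V$ be a normal irreducible surface over $\Qbar$ with a finite surjective morphism to $\Gm^2$. Then either this morphism is \'etale, or $V$ is of log general type, or $V$ has log Kodaira dimension $1$. In the last case, the general fibres of the Iitaka fibration map onto translates of one subtorus of dimension $1$.
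\end{proposition}

A \emph{solution} will be a quadruple $(F,\upsilon,x,y)$ satisfying the hypotheses of Theorem \ref{T:2}. Let $u_j$ and $\upsilon_j$ be the images of $\upsilon\alpha$ and $\upsilon$ under the three embeddings of $K$ in $\Qbar\subset\C$. We use the notation of \S\ref{S:2} with $\lambda_j=\log|\upsilon_j|$, and with $G$ the Galois group permuting the $u_j$. Let $T=\{X_1X_2X_3\ne0\}\subset\PP^2$, and put
$$
\bar u=(u_1:u_2:u_3)\in T,\qquad h_0=\log(2H),\qquad r=\log\rad F^\upsilon(x,y).
$$
Let $\Xi$ be the largest of the numbers $\ell/2$, $\theta\log|x|$, $\theta\log|y|$ and, if $K$ is not totally real, $\frac13\log|F^\upsilon(x,y)|$. Fix a rational $\eta$ with $0<\eta<1$. Our aim is the inequality
\begin{equation}\label{E:goal}
\Xi\le r+\eta\,\Xi+O(h_0).
\end{equation}
From now on, the implied constants are computable from $\eta$ and from the varieties and polynomials under consideration. They never depend on the solution.

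A prime is \emph{bad} if it divides $a_0a_3\Disc F$, or belongs to a finite set computable from those varieties and polynomials. The sum of $\log p$ over the bad primes is $O(h_0)$, and the $u_j$ are units above the other primes. Proposition \ref{P:V} will only be applied to points defined over fields $E(u_1^{1/q},u_2^{1/q},u_3^{1/q})$, with $E$ and $q$ fixed. These fields have bounded degree and are unramified outside the bad primes. So $\mathrm d(P)=O(h_0)$ by Dedekind's discriminant theorem \cite[Appendix B]{BG}. Note also that $\rmh(\alpha)=O(h_0)$.

\begin{lemma}\label{L:2}
Inequality $(\ref{E:goal})$ holds on any set of solutions on which $\ell=O(h_0)$.
\end{lemma}

\begin{proof}
On such a set, $\rmh(u_j)$ and $\log|\Disc F^\upsilon|$ are $O(h_0)$. Put
$$
w=\frac{(u_2-u_3)(x-u_1y)}{(u_2-u_1)(x-u_3y)},\qquad\text{so that}\qquad 1-w=\frac{(u_3-u_1)(x-u_2y)}{(u_2-u_1)(x-u_3y)}\cdotp
$$
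Then $\Xi\le\rmh(x/y)+O(h_0)$ and $\rmh(w)=\rmh(x/y)+O(h_0)$. Both $w$ and $1-w$ are units above the primes not dividing $a_0F^\upsilon(x,y)\Disc F^\upsilon$. Proposition \ref{P:V} for $\PP^1$ and $D=\{0,1,\infty\}$ gives $(1-\eta)\rmh(w)\le r+O(h_0)$.
\end{proof}

\begin{lemma}\label{L:3}
{\rm(a)} Let $V$ be a normal variety of log general type with a finite morphism to $T$, defined over a number field $E$. One can compute a proper closed subset $Z$ of $V$ such that $\ell=O(h_0)$ whenever $\bar u$ is the image of a point of $V\setminus Z$ defined over $E(u_1,u_2,u_3)$.

{\rm(b)} If $\bar u$ lies in a given proper closed subset of $T$, then $\ell=O(h_0)$.
\end{lemma}

\begin{proof}
For a nonzero $\bm\in\Z^3$ of sum zero, Lemma \ref{L:1} with $q=1$ gives
\begin{equation}\label{E:char}
\ell/4\le\rmh(\upsilon_1^{m_1}\upsilon_2^{m_2}\upsilon_3^{m_3})=\rmh(u_1^{m_1}u_2^{m_2}u_3^{m_3})+O(h_0).
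\end{equation}

(a) Take a smooth projective model $S$ of $V$ with a morphism to $\PP^2$ extending the given one, such that the reduced inverse image $D$ of $\PP^2\setminus T$ has normal crossings. Since $K_S+D$ is big, some $m(K_S+D)-\mathcal A$ has a nonzero section, which can be found by enumeration. Our points meet $D$ only above bad primes. Proposition \ref{P:V} with $\eta'=1/(2m)$ gives $\rmh_{\mathcal A}=O(h_0)$ outside a proper closed subset. Then $\rmh(\bar u)=O(h_0)$, and (\ref{E:char}) applies.

(b) A point is covered by (\ref{E:char}). So is a translate of a one-dimensional subtorus, since a nontrivial character is constant on it. The normalization of any other irreducible curve in $T$ is of log general type, and (a) reduces that case to finitely many points.
\end{proof}

By Lemmas \ref{L:2} and \ref{L:3}, we may \emph{discard} the solutions lying over any computable finite union of curves and points of $T$.

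The next lemma links \S\ref{S:2} to radicals. The use of Vojta's inequality on a blow-up to bound common divisors is due to Silverman \cite{Si}.

\begin{lemma}\label{L:4}
Let $q\ge1$, and let $R,A$ be nonzero coprime homogeneous elements of $\Lambda$, with $R$ squarefree. For each solution choose $\xi=(\xi_1,\xi_2,\xi_3)$ with $\xi_j^q=u_j$. Let $\mathcal P$ be the set of primes which are not bad and lie below a place $v$ with $|R(\xi)|_v<1$ and $|A(\xi)|_v=1$. If $\bar u$ is outside a computable proper closed subset of $T$, then
$$
s(R)\le\sum_{p\in\mathcal P}\log p+\eta\,\Xi+O(h_0).
$$
\end{lemma}

\begin{proof}
We may assume that $R$ is not a unit. Let $\overline T$ be a smooth projective toric compactification of $T$ whose fan refines the normal fan of the Newton polygon of $R$. Let $D_0$ be its boundary. The closure $\Gamma$ of the curve $R=0$ avoids the singular points of $D_0$, and its line bundle is generated by the monomials of $R$. Viewing $\xi$ as a point of $T$, we obtain
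$$
\rmh_\Gamma(\xi)=s(R)+O(h_0).
$$

Let $\pi:S\to\overline T$ be a composition of blow-ups of points, none above a singular point of $D_0$. Choose it so that $D=\pi^{-1}(D_0\cup\Gamma)_{\rm red}$ has normal crossings and so that each of the finitely many common zeros of $R$ and $A$ in $T$ is blown up. Put $D'=\pi^{-1}(D_0)_{\rm red}$.

The invariant $2$-form of $T$ has divisor $-D_0$ on $\overline T$. At each stage the centre of the blow-up lies on at most one polar branch of this form. So the form has order $\ge0$ along the exceptional curves above $D_0$, and order $\ge1$ along the others. Hence $K_S+D'$ is linearly equivalent to an effective divisor $\mathcal E$ whose support is the whole exceptional locus.

Let $P\in S$ be the point above $\xi$. Outside a proper closed subset we have $\rmh_{\mathcal A}(P)=O(\Xi+h_0)$, and $P$ meets $D'$ only above bad primes. Proposition \ref{P:V} for $(S,D')$ therefore gives $\rmh_{\mathcal E}(P)=O(\eta'\Xi+h_0)$, where the coefficient of $\eta'\Xi$ does not depend on $\eta'$. The height attached to an effective divisor is bounded below off its support. So the same estimate holds for the height attached to each exceptional curve.

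Now $K_S+D-\pi^*\Gamma$ is equivalent to a combination of exceptional curves. Proposition \ref{P:V} for $(S,D)$ yields, outside a proper closed subset,
$$
s(R)\le N(D,P)+O(\eta'\Xi+h_0).
$$
Let $p$ be counted in $N(D,P)$, and neither bad nor in $\mathcal P$. Then $R(\xi)$ and $A(\xi)$ both vanish modulo a place above $p$, so $P$ meets $\mathcal E$ there. As $P$ has bounded degree, these primes contribute $O(|\rmh_{\mathcal E}(P)|+1)$. We conclude by taking $\eta'$ small enough.
\end{proof}

\section{Proofs of Theorems \ref{T:1} and \ref{T:2}}\label{S:4}

In the setting of Theorem \ref{T:1}, with $\upsilon=\epsilon^n$, we have $G=\mathfrak S_3$, two of the $\lambda_j$ are equal, and $\ell=\frac32|n|\log\epsilon$. Since $\eta$ is arbitrary, both theorems follow once (\ref{E:goal}) is proved with a constant computable from $\eta$ alone.

Put $t_j=u_jy/x$ and $t=(t_1,t_2,t_3)$. The projection $\Gm^3\to T$ sends $t$ to $\bar u$. Because $x$ and $y$ are coprime,
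$$
\sum_j\rmh(t_j)=L+O(h_0),\qquad\text{where}\quad L=\sum_j\max\{\log|x|,\ \log|y|+\lambda_j\}.
$$
Apply Proposition \ref{P:V} to $(\PP^1)^3$ over $\Q$, with $d_0=6$ and with $D$ the locus where some coordinate is $0$, $1$ or $\infty$. Here $K_S+D$ has multidegree $(1,1,1)$, and $t$ meets $D$ only above bad primes and prime factors of $xyF^\upsilon(x,y)$. We obtain a proper closed subset $Z_0$ of $\Gm^3$, computable from $\eta$, outside which
\begin{equation}\label{E:gen}
L-\log|xy|\le r+\eta\,\Xi+O(h_0).
\end{equation}

{\bf First case:} $t\notin Z_0$. We have $L\ge3\log|x|$ and $L\ge3\log|y|$, hence
$$
L-\log|xy|\ge L/3\ge\max\{\log|x|,\log|y|\}.
$$
Also $\log|F^\upsilon(x,y)|\le L+O(h_0)$. Choosing suitable terms in the maxima that define $L$ gives both $L\ge2\log|x|+\log|y|+\max\lambda_j$ and $L\ge\log|x|+2\log|y|-\min\lambda_j$. Hence $L-\log|xy|\ge\ell/2$. So (\ref{E:gen}) implies (\ref{E:goal}).

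\medskip
It remains to treat the solutions with $t\in Y$, where $Y$ is one of the finitely many irreducible components of $Z_0$ over $\Qbar$. If $Y$ does not dominate $T$, we discard them. So let $Y$ be a surface dominating $T$, and let $V$ be the normalization of $T$ in its function field. After discarding, each point $t\in Y$ corresponds to a point of $V$ defined over $E(u_1,u_2,u_3)$, for a fixed number field $E$. One can compute $V$ and decide whether $V\to T$ is \'etale.

\medskip
{\bf Second case:} $V\to T$ is not \'etale. Let $\varrho$ be the cyclic shift of the coordinates. For each solution there is an automorphism $\tau$ of $\Qbar$ with $\tau^{-1}\varrho(t)=t$. As $\tau$ varies, only finitely many surfaces $\tau^{-1}\varrho(Y)$ arise. If none of them is $Y$, all our points lie on their intersections with $Y$, and we discard them.

Otherwise, suppose that $V$ has log Kodaira dimension $1$. The subtorus in Proposition \ref{P:K} is determined by $Y$, and is defined over $\Q$ like every subtorus of $T$. It is therefore stable under $\varrho$. This is impossible, since $\varrho$ has no rational eigenvector of sum zero. Hence $V$ is of log general type, and Lemmas \ref{L:3} and \ref{L:2} give (\ref{E:goal}).

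\medskip
{\bf Third case:} $V\to T$ is \'etale, of degree $q$. This covering splits after pull-back by the $q$-th power map of $T$. On each sheet $t_1$ becomes a rational function, which we write as $U_1/z$ with $z$ homogeneous of degree $q$. For each solution choose $\xi_j$ with $\xi_j^q=u_j$. After discarding, we have
$$
x/y=z(\xi)
$$
for one of these finitely many functions $z$. Fix $z$ and write $z=B/A$ with $A,B$ coprime homogeneous elements of $\Lambda$. We may assume $A(\xi)\ne0$. Since $u_j\notin\Q$, we may also assume that $z$ differs from every $U_j$.

We next reduce to the case where $z$ is symmetric. Take a solution, an element $g\in G$, and an automorphism $\tau$ of $\Qbar$ with $\tau(u_j)=u_{g(j)}$. Then $\tau(\xi_j)=\omega_j\xi_{g(j)}$ with $\omega_j^q=1$. These data define a lift $\phi$ of $g$, and
$$
(\phi z)(\xi)=\tau\bigl(z(\xi)\bigr)=z(\xi).
$$
There are only finitely many functions $\phi z$. For those different from $z$, we discard the solutions on the curve $\phi z=z$. If a solution with group $G$ remains, then $z$ is symmetric for $G$, and Proposition \ref{P:main} applies. Define $C_j$, $\Phi$ and $R$ as in that proposition.

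For $f\in\Lambda$ with $f(\xi)\ne0$, let $M(f)$ be the mean of the logarithms of the moduli of the conjugates of $f(\xi)$. The triangle inequality gives $M(f)\le s(f)+O(h_0)$. The numbers $A(\xi)$ and $B(\xi)$ have a common denominator whose logarithm is $O(h_0)$, and their ratio is the reduced fraction $x/y$. The product formula therefore gives $\log|y|\le M(A)+O(h_0)$ and $\log|x|\le M(B)+O(h_0)$. Using also $F^\upsilon(x,y)=a_0\,y^3\,\Phi(\xi)/A(\xi)^3$, we obtain
\begin{gather*}
\log|y|\le s(A)+O(h_0),\qquad \log|x|\le s(B)+O(h_0),\\
\log|F^\upsilon(x,y)|\le s(\Phi)+O(h_0).
\end{gather*}
By Proposition \ref{P:main},
\begin{equation}\label{E:last}
\Xi\le s(R)+O(h_0).
\end{equation}

Finally, apply Lemma \ref{L:4} to $R$ and $A$, and discard its exceptional set. For $p\in\mathcal P$ there are a place $v$ above $p$ and an index $j$ with
$$
|x/y-u_j|_v=|C_j(\xi)/A(\xi)|_v<1 .
$$
Since $p$ is not bad, it divides $F^\upsilon(x,y)$. Hence $s(R)\le r+\eta\,\Xi+O(h_0)$, and (\ref{E:last}) gives (\ref{E:goal}).

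We have used finitely many varieties and polynomials, all computed from $\eta$. Both theorems are proved.\qed

\begin{proof}[Proof of Corollary \ref{C:1}]
Let $g=\gcd(x,y)$. Theorem \ref{T:1} applied to $(x/g,y/g)$ gives
$$
\max\{|x|,|y|\}\le(2H)^{\kappa_1}g\,(k/g^3)^{1+\eta}\le(2H)^{\kappa_1}k^{1+\eta}.
$$
To bound $\epsilon^{|n|}$, we may assume that $\epsilon$ is the fundamental unit and, exchanging $X$ and $Y$ if necessary, that $n\ge0$. If $|x|\ge\frac12\epsilon^n|\alpha y|$, the bound for $x$ suffices. Otherwise $|x-\epsilon^n\alpha y|\ge\frac12\epsilon^n|\alpha|$. Let $u'$ be a nonreal conjugate of $\epsilon^n\alpha$. By \cite[Corollary 2]{LW2},
$$
|x-u'y|\ge|x|\,|\sin\arg u'|\ge(n+2)^{-c}
$$
with an effective $c$ depending on $F$. So $k\ge\frac12|\alpha|\epsilon^n(n+2)^{-2c}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2}]
Here $\rad F_n(x,y)\le|F_n(x,y)|^{1/4}$. Theorem \ref{T:1} with $\eta=1/6$ gives $|F_n(x,y)|\le(2H)^{24\kappa_1}$, and then the first assertion with $\kappa_2=8\kappa_1$. If $a_0=1$ and $\alpha=\epsilon$, then $H\le3\epsilon$. Since $\epsilon$ is a Pisot number, it exceeds $1.3$, so $2H\le\epsilon^8$. Therefore $|n|\le8\kappa_2$.
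\end{proof}

\end{document}
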